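\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\re}{Re}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\ot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ol}{\overline}
\newcommand{\Cl}{\mathbb{C}\mathrm{l}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\bC}{\mathfrak{C}}
\newcommand{\bc}{\mathfrak{c}}
\newcommand{\SG}{\mathbb{S}_G}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
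\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\title{A short proof of the factorisation criterion\\ for equivariant spectral triples.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parindent=0.0in
\parskip=4pt
\vspace{-36pt}

\begin{abstract}
We give a short proof of Forsyth and Rennie's criterion for a spectral triple,
equivariant for a compact abelian Lie group, to factorise through the fixed point
algebra. The proof checks the definition of the Kasparov product directly and does
not use Kucerovsky's theorem. The connection condition is the Leibniz rule,
positivity is one resolvent inequality, and no domain condition arises. The argument
also works under weaker smoothness and positivity assumptions. The criterion as
originally printed omits a commutation relation which its proof uses. We correct the
statement, and show by an example that it is false without correction.
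\end{abstract}
AMS 2010: 19K35, 46L87.

\section{Introduction}

In this paper we reprove the main theorem of Forsyth and Rennie,
\cite[Theorem 17]{FR}.\footnote{All references to \cite{FR}, including our comments
on its hypotheses, concern the arXiv version of May 2015.} Let $G$ be a compact
abelian Lie group, and let $(\A,\h,\D)$ be a $G$-equivariant spectral triple for a
$C^*$-algebra $A$. The theorem expresses the class of this triple as the Kasparov
product of three cycles, called the left-hand, middle and right-hand modules:
$$
KK_G(A,A^G\ot\bC)\times KK_G(A^G\ot\bC,A^G\ot C)\times KK_G(A^G\ot C,\C)
\rightarrow KK_G(A,\C).
$$
Here $C\cong\Cl_{\dim G}$, and $\bC$ is $\C$ or $\Cl_1$ according to the parity of
$\dim G$. The first cycle is a Dirac operator along the orbits, and the second is a
Morita equivalence. The third is the restriction of $\D$ to a spectral subspace
$\h_\zeta$, and depends on a representation $\eta$ of $C$ on $\h$. The main
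hypothesis is a lower bound for the anticommutator of $\D$ with the orbitwise Dirac
operator.

The proof in \cite{FR} constructs an explicit isomorphism from the triple tensor
product onto $\h$, together with its inverse. It then verifies Kucerovsky's
connection and domain criteria, the former by a long computation, and applies
\cite[Theorem 13]{Kuc}. That theorem is in turn proved by reduction to the
conditions of Connes and Skandalis, \cite{CS}, which define the product. We verify
the latter conditions directly, using two observations.

First, the creation operators $\h_\zeta\to\h$ are given by the action of $A\ot C$,
and this algebra is the closed span of the products $ab$ with $a\in A$ and
$b\in A^G\ot C$. The bounded transform of $\D$ graded commutes modulo compacts with
$a$ on $\h$, and with $b$ on $\h_\zeta$. So the connection condition holds
automatically (Proposition \ref{prop:connection}).

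Second, on each spectral subspace the orbitwise Dirac operator is a positive scalar
multiple of its bounded transform. The positivity hypothesis therefore gives a lower
bound for the anticommutator of $\D$ with a \emph{bounded} operator, and such a bound
passes to the bounded transform of $\D$ in a few lines (Lemma \ref{lem:resolvent}).

Several ingredients are taken from earlier work. The three cycles and the
identification of their tensor product with $\h$ are due to \cite{FR}, and the
compactness argument in Proposition \ref{prop:left} to \cite{CNNR}. We include
proofs, so that no lemma of either paper is assumed. \'Ca\'ci\'c and Mesland,
\cite{CM}, prove a factorisation theorem for compact connected groups under
different hypotheses, and the device of absorbing the Clifford algebra into $A$
appears there. Transferring inequalities to bounded transforms by a resolvent
integral is the method of \cite{Kuc}, developed further in \cite{KS,LM,vdD} to allow
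weaker positivity conditions. In those papers both operators are unbounded, and Lemma
\ref{lem:resolvent} is the elementary variant in which one of them is bounded. The
$KK$-theory we use is the Baaj--Julg theorem and the Connes--Skandalis description
of the product. Both are recalled below, and both also underlie the original proof.

Finally, the statement of the criterion needs one correction. In
\cite[Definition 13]{FR}, $\eta$ is required to graded commute only with $A^G$, but
the proof of \cite[Lemma 19]{FR} moves $\eta$ past elements of every spectral
subspace of $A$. Read literally, \cite[Theorem 17]{FR} is false, as we show for the
$2$-torus in Section \ref{sec:torus}. The positivity hypothesis has to be written
using the unique representation $\eta_A$ which agrees with $\eta$ on $\h_\zeta$ and
graded commutes with $A$. We prove the theorem in this form, for every $\eta$ allowed
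in \cite{FR}. When $\eta$ graded commutes with $A$, as it does in the manifold
examples of \cite{FR}, we have $\eta_A=\eta$ and the original statement is recovered
unchanged.

\section{The three unbounded $KK$-cycles.}

Throughout, $G$ is a compact abelian Lie group with normalised Haar measure and an
invariant metric, and $\alpha$ is a continuous action of $G$ on a separable
$\Z_2$-graded $C^*$-algebra $A$, preserving the grading. Formulae involving degrees
are stated for homogeneous elements.

\begin{defn}
Let $B$ be a separable graded $C^*$-algebra on which $G$ acts trivially. Let $E$ be
a countably generated graded Hilbert $B$-module, with a graded representation of $A$
and a strongly continuous representation $V$ of $G$ by even unitaries implementing
$\alpha$. Let $\D$ be an odd, self-adjoint, regular operator commuting with $V$, and
let $\A\subset A$ be a dense, invariant, graded $*$-subalgebra. We call
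$(\A,E_B,\D)$ an \emph{unbounded equivariant Kasparov module} if every $a\in\A$
preserves $\dom(\D)$, with $[\D,a]_\pm$ bounded and $a(1+\D^2)^{-1/2}$ compact. When
$B=\C$ we call it an \emph{even equivariant spectral triple}.
\end{defn}

\begin{rem}
By \cite{BJ}, the bounded transform $F=\D(1+\D^2)^{-1/2}$ makes $(E,F)$ a Kasparov
module: $[F,a]_\pm$ and $a(1-F^2)$ are compact for all $a\in A$. The class of
$(\A,E_B,\D)$ in $KK_G(A,B)$ is defined to be that of $(E,F)$. If $F'$ is odd,
self-adjoint and invariant, and $a(F-F')$ is compact for all $a\in A$, then the
straight line homotopy shows that $(E,F')$ has the same class.
\end{rem}

We fix an even equivariant spectral triple $(\A,\h,\D)$ for $A$, with bounded
transform $F$. In this section we recall the three cycles of \cite{FR} and check
that they are well defined.

\subsection{The left-hand module.}

For $\chi\in\Char(G)$, put
$A_\chi=\{a\in A:\alpha_g(a)=\chi(g)a\text{ for all }g\}$. These subspaces have
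dense span in $A$. If $a\in A_\chi$ then $a^*a\in A^G$, so $au_n\to a$ for any
approximate unit $(u_n)$ of $A^G$. Hence
\begin{equation}\label{eq:nondeg}
\ol{AA^G}=A.
\end{equation}
Let $X$ be the Hilbert $A^G$-module obtained by completing $A$ for the inner product
$(a|a')=\int_G\alpha_g(a^*a')\,dg$, with $A$ acting by left multiplication and $G$
by $\alpha$. It is the orthogonal sum of the $A_\chi$, and we write $\Phi_\chi$ for
the projection onto $A_\chi$. As in \cite{FR}, we make the standing \emph{spectral
subspace assumption} of \cite{CNNR}: each ideal $\ol{A_\chi A_\chi^*}$ of $A^G$ is
complemented.

Let $C=\Gamma(\Cl(G))^G$ be the complex Clifford algebra of the invariant $1$-forms
on $G$, with $v^*=-v$ and $v^2=-|v|^2$ for real $v$. The imaginary invariant
$1$-form $\kappa_\chi:=\chi^{-1}d\chi$ is an odd self-adjoint element of $C$, and
$$
\kappa_{\nu\chi}=\kappa_\nu+\kappa_\chi,\qquad
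1+\kappa_\chi^2=m_\chi^2\quad\text{for a scalar }m_\chi\geq1.
$$
Since $G$ is the product of a torus and a finite group, only finitely many $m_\chi$
lie below any given bound.

Let $\SG$ be the trivial flat spinor bundle on $G$, with Clifford multiplication
$\rho$ and Dirac operator $\D_G$. For a constant spinor $x\in\Gamma(\SG)^G$,
\begin{equation}\label{eq:DG}
\D_G(\chi x)=\chi\,\rho(\kappa_\chi)x.
\end{equation}
If $\dim G$ is even, put $\bC=\C$ and $\bc=1$. If $\dim G$ is odd, put $\bC=\Cl_1$,
with odd self-adjoint unitary generator $\bc$. The algebra $C$ acts on
$W:=\Gamma(\SG)^G\ot\bC$ by $s(x\ot z)=\rho(s)x\ot\bc^{\deg s}z$. By the structure
of complex Clifford algebras, this identifies $C$ with $\End_\bC(W)$, so $W$ is a
graded Morita equivalence between $C$ and $\bC$.

The module $E_1$ of \cite{FR} is the invariant part of $X\ot(L^2(\SG)\ot\bC)$ for
the diagonal action, where $G$ acts on $L^2(\SG)$ by left translation. An element
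$a\in A_\nu$ acts on $E_1$ as $a\ot\nu$, the group acts as $\alpha\ot1$, and $\D_1$
is the closure of $1\ot(\D_G\ot\bc)$. Translation by $g$ multiplies $\chi W$ by
$\chi(g)^{-1}$, so $E_1=\bigoplus_\chi A_\chi\ot\chi W$. We drop the factor $\chi$
from each summand. By \eqref{eq:DG}, this gives the identifications
\begin{equation}\label{eq:model}
E_1=X\ot W,\qquad \D_1=\sum_\chi\Phi_\chi\ot\kappa_\chi,
\end{equation}
with both $A$ and $G$ acting on the factor $X$ alone.

\begin{prop}\label{prop:left}
The triple $(\oplus_\chi A_\chi,(E_1)_{A^G\ot\bC},\D_1)$ is an unbounded equivariant
Kasparov module, called the \emph{left-hand module}. Moreover, $a\Phi_\chi$ is
compact on $X$ for all $a\in A$ and $\chi\in\Char(G)$.
\end{prop}
\begin{proof}
For $x,y\in A_\chi$, the operator $xy^*\Phi_\chi$ is the rank one operator
$z\mapsto x(y|z)$. If $b$ lies in the ideal complementary to $\ol{A_\chi A_\chi^*}$,
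then $bxx^*b^*=0$ for all $x\in A_\chi$, so $b\Phi_\chi=0$. Thus $a\Phi_\chi$ is
compact for all $a\in A^G$, and by \eqref{eq:nondeg} for all $a\in A$.

As an orthogonal sum of bounded self-adjoint operators, $\D_1$ is self-adjoint and
regular, with the finite sums as a core. It is odd and invariant. For $a\in A_\nu$,
we have $[\D_1,a\ot1]_\pm=(1\ot\kappa_\nu)(a\ot1)$ on this core, so $a$ preserves
$\dom(\D_1)$ and has bounded commutator. Lastly,
$(a\ot1)(1+\D_1^2)^{-1/2}=\sum_\chi m_\chi^{-1}a\Phi_\chi\ot1$ is a norm convergent
sum, whose terms are compact since $W$ is finite dimensional.
\end{proof}

\subsection{The middle module.}

From now on $B:=A^G\ot C$. With $W^*$ the conjugate of $W$, the bimodule
$M:=A^G\ot W^*$ is a graded Morita equivalence between $A^G\ot\bC$ and $B$. Equipped
with the zero operator and the trivial action of $G$, it is the \emph{middle module}.

\subsection{The right-hand module.}

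Let $P_\chi$ be the projection onto
$\h_\chi=\{\xi\in\h:V_g\xi=\chi(g)\xi\text{ for all }g\}$. The decomposition
$\h=\bigoplus_\chi\h_\chi$ reduces $\D$. So $\D_\chi:=\D|_{\h_\chi}$ is self-adjoint,
and its bounded transform is $F_\chi:=F|_{\h_\chi}$.

\begin{defn}\label{defn:admissible}
Suppose that $\A^G:=\A\cap A^G$ is dense in $A^G$. An \emph{admissible pair}
$(\zeta,\eta)$ consists of a character $\zeta$ with $\ol{A\h_\zeta}=\h$ and a unital
graded $*$-homomorphism $\eta:C\to\Lin(\h)$ commuting with $V$, such that for all
$s\in C$:\\
1) $[\eta(s),a]_\pm=0$ for $a\in A^G$;\\
2) $a\eta(s)\dom(\D_\zeta)\subset\dom(\D)$ and $[\D,\eta(s)]_\pm aP_\zeta$ is
bounded, for $a\in\A^G$.
\end{defn}

\begin{rem}
Every pair satisfying \cite[Definition 13]{FR} is admissible. That definition asks in
addition that each $\A\cap A_\chi$ be dense in $A_\chi$ and satisfy condition 2). We
shall not need this.
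\end{rem}

Fix an admissible pair, and let $a\ot s\in B$ act on $\h_\zeta$ as $a\eta(s)$. For
$a\in\A^G$ we have $a\eta(s)=\pm\eta(s)a$. This operator preserves $\dom(\D_\zeta)$,
the commutator
$$
[\D_\zeta,\eta(s)a]_\pm=[\D,\eta(s)]_\pm a+(-1)^{\deg s}\eta(s)[\D,a]_\pm
$$
is bounded on $\h_\zeta$, and $\eta(s)a(1+\D_\zeta^2)^{-1/2}$ is compact. Hence
$(\A^G\ot C,\h_\zeta,\D_\zeta)$ is an even equivariant spectral triple for $B$,
called the \emph{right-hand module}.

The right-hand module sees $\eta$ only on $\h_\zeta$. That restriction has a
canonical extension to $\h$.

\begin{lemma}\label{lem:extension}
There is a unique unital graded $*$-homomorphism $\eta_A:C\to\Lin(\h)$ which agrees
with $\eta$ on $\h_\zeta$ and graded commutes with $A$. It commutes with $V$. In
particular, $\eta_A=\eta$ if $\eta$ graded commutes with $A$.
\end{lemma}
\begin{proof}
The only possible definition is
\begin{equation}\label{eq:etaA}
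\eta_A(s)a\xi=(-1)^{\deg s\cdot\deg a}a\eta(s)\xi,\qquad a\in A,\ \xi\in\h_\zeta.
\end{equation}
Since $G$ acts on $\h_\zeta$ by scalars, averaging over $G$ gives
$\ip{a\xi,a'\xi'}=\ip{\xi,(a|a')\xi'}$ for $\xi,\xi'\in\h_\zeta$. By condition 1),
the map \eqref{eq:etaA} therefore preserves inner products when $s$ is a homogeneous
unitary, and so extends to a unitary on $\ol{A\h_\zeta}=\h$. Such $s$ span $C$, so
$\eta_A$ is well defined. From \eqref{eq:etaA} it is unital, graded and
multiplicative, commutes with $V$, and graded commutes with $A$. It preserves
adjoints because it sends homogeneous unitaries to unitaries. By 1) again, it agrees
with $\eta$ on $A^G\h_\zeta=P_\zeta A\h_\zeta$, which has dense span in $\h_\zeta$.
\end{proof}

Thus $\pi(a\ot s):=a\eta_A(s)$ is a covariant graded representation of the
$C^*$-algebra $A\ot C$ on $\h$. The subalgebra $B$ preserves $\h_\zeta$, and acts on
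it as in the right-hand module.

\section{The Kasparov product of the three modules.}

We recall the description of the product from \cite[Appendix A]{CS}; see
\cite[\S2]{Kas} for the equivariant case. Let $(Y_1,F_1)$, $(Y_2,F_2)$ and
$(Y_1\ot Y_2,F_{12})$ be equivariant Kasparov modules over separable algebras, with
self-adjoint invariant operators. Here $A$ acts on $Y_1$, and $Y_1\ot Y_2$ is the
interior tensor product. For $e\in Y_1$, let $T_e:Y_2\to Y_1\ot Y_2$ be the creation
operator $\xi\mapsto e\ot\xi$. The third module represents the Kasparov product of
the first two if:
\begin{itemize}
\item[(C)] $F_{12}T_e-(-1)^{\deg e}T_eF_2$ is compact for all homogeneous $e\in Y_1$;
\item[(P)] $a[F_1\ot1,F_{12}]_\pm a^*$ is positive modulo compacts for all $a\in A$.
\end{itemize}
The usual companion of (C), involving $T_e^*$, follows by taking adjoints.

Let $E:=X\ot C$. This Hilbert $B$-module is the completion of the algebra $A\ot C$
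for the inner product $(e|e')=\int_G(\alpha_g\ot1)(e^*e')\,dg$.

\begin{prop}\label{prop:leftmiddle}
For any finite set $\Sigma\subset\Char(G)$, the product of the left-hand and middle
modules is the class of $(E,F_\Sigma)$, where
$F_\Sigma=\sum_{\chi\notin\Sigma}m_\chi^{-1}\Phi_\chi\ot\kappa_\chi$.
\end{prop}
\begin{proof}
By \eqref{eq:model}, the bounded transform of $\D_1$ is
$F_1=\sum_\chi m_\chi^{-1}\Phi_\chi\ot\kappa_\chi$. Since $A^G\ot\bC$ acts on $M$ by
compact operators, $(E_1\ot_{A^G\ot\bC}M,F_1\ot1)$ is a Kasparov module and every
$T_e$ is compact. So (C) holds, and (P) holds because $2F_1^2\geq0$. The canonical
isomorphisms
$$
(X\ot W)\ot_{A^G\ot\bC}(A^G\ot W^*)\cong(X\ot_{A^G}A^G)\ot(W\ot_\bC W^*)\cong X\ot C
$$
respect the operators on $X$ and the left action of $C$, so they carry $F_1\ot1$ to
$F_\emptyset$. Finally, $a(F_\emptyset-F_\Sigma)$ is compact for all $a\in A$, by
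Proposition \ref{prop:left}.
\end{proof}

\begin{lemma}\label{lem:unitary}
The formula $\Psi(e\ot\xi)=\pi(e)\xi$, for $e\in A\ot C$ and $\xi\in\h_\zeta$,
defines an even, equivariant, $A$-linear unitary $\Psi:E\ot_B\h_\zeta\to\h$. It
carries $F_\Sigma\ot1$ to
$$
S_\Sigma:=\sum_{\chi\notin\Sigma}m_\chi^{-1}\eta_A(\kappa_\chi)P_{\chi\zeta}.
$$
\end{lemma}
\begin{proof}
Averaging over $G$ gives $\ip{\pi(e)\xi,\pi(e')\xi'}=\ip{\xi,\pi((e|e'))\xi'}$, so
$\Psi$ is a well defined isometry. It is onto because $\ol{A\h_\zeta}=\h$. It is
even, equivariant and $A$-linear because $\pi$ is a covariant graded representation.
If $e\in A_\chi\ot C$, then $\pi(e)\xi\in\h_{\chi\zeta}$ and
$\pi((1\ot\kappa_\chi)e)\xi=\eta_A(\kappa_\chi)\pi(e)\xi$, which proves the last
claim.
\end{proof}

\begin{thm}[The factorisation criterion]\label{thm:main}
Suppose that the spectral subspace assumption holds, and let $(\zeta,\eta)$ be an
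admissible pair. Suppose that there are a constant $r\geq0$ and a finite set
$\Sigma\subset\Char(G)$ such that
\begin{equation}\label{eq:pos}
\re\ip{\D\xi,\eta_A(\kappa_\chi)\xi}\geq-r\,m_\chi\|\xi\|^2
\qquad\text{for all }\chi\notin\Sigma,\ \xi\in\dom(\D)\cap\h_{\chi\zeta}.
\end{equation}
Then the class of $(\A,\h,\D)$ in $KK_G(A,\C)$ is the Kasparov product of the
left-hand, middle and right-hand modules.
\end{thm}

We identify $E\ot_B\h_\zeta$ with $\h$ by $\Psi$. By Proposition
\ref{prop:leftmiddle}, it suffices to check (C) and (P) for the modules
$(E,F_\Sigma)$, $(\h_\zeta,F_\zeta)$ and $(\h,F)$.

\begin{prop}[The connection condition]\label{prop:connection}
For every homogeneous $e\in E$, the operator $FT_e-(-1)^{\deg e}T_eF_\zeta$ is
compact.
\end{prop}
\begin{proof}
By \eqref{eq:nondeg} and the bound $\|T_e\|\leq\|e\|$, we may take $e=(a\ot1)b$ with
$a\in A$ and $b\in B$. Then $T_e=a\pi(b)|_{\h_\zeta}$, and so
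$$
FT_e-(-1)^{\deg e}T_eF_\zeta
=[F,a]_\pm\,\pi(b)|_{\h_\zeta}+(-1)^{\deg a}a\,[F_\zeta,\pi(b)|_{\h_\zeta}]_\pm.
$$
Both commutators are compact, since $(\h,F)$ is a Kasparov module for $A$ and
$(\h_\zeta,F_\zeta)$ is one for $B$.
\end{proof}

\begin{lemma}\label{lem:resolvent}
Let $S$ be a bounded self-adjoint operator on $\h$ such that
$\re\ip{\D\psi,S\psi}\geq-r\|\psi\|^2$ for all $\psi\in\dom(\D)$. Then
$FS+SF\geq-2r(1+\D^2)^{-1/2}$.
\end{lemma}
\begin{proof}
Let $\xi\in\dom(\D)$ and $\lambda>0$, and put $\psi_\pm=(\D\pm i\lambda)^{-1}\xi$.
Since $\ip{\psi_\pm,S\psi_\pm}$ is real,
$$
\re\ip{S\xi,\psi_\pm}=\re\ip{(\D\pm i\lambda)\psi_\pm,S\psi_\pm}
=\re\ip{\D\psi_\pm,S\psi_\pm}\geq-r\|\psi_\pm\|^2.
$$
Now $\psi_++\psi_-=2(\lambda^2+\D^2)^{-1}\D\xi$ and
$\|\psi_\pm\|^2=\ip{\xi,(\lambda^2+\D^2)^{-1}\xi}$. Averaging over the two signs gives
$$
\re\ip{S\xi,(\lambda^2+\D^2)^{-1}\D\xi}\geq-r\ip{\xi,(\lambda^2+\D^2)^{-1}\xi}.
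$$
Set $\lambda^2=1+t^2$, and use the norm convergent integral
$\frac2\pi\int_0^\infty(1+t^2+\D^2)^{-1}dt=(1+\D^2)^{-1/2}$. We obtain
$\re\ip{S\xi,F\xi}\geq-r\ip{\xi,(1+\D^2)^{-1/2}\xi}$, which extends to all
$\xi\in\h$ by continuity.
\end{proof}

\begin{prop}[The positivity condition]\label{prop:positivity}
If \eqref{eq:pos} holds, then $a(FS_\Sigma+S_\Sigma F)a^*$ is positive modulo
compacts for all $a\in A$.
\end{prop}
\begin{proof}
Let $\psi\in\dom(\D)$. Apply \eqref{eq:pos} to $P_{\chi\zeta}\psi$, divide by
$m_\chi$, and sum over $\chi\notin\Sigma$. As $P_{\chi\zeta}$ commutes with $\D$ and
$\eta_A$, the result is $\re\ip{\D\psi,S_\Sigma\psi}\geq-r\|\psi\|^2$. By Lemma
\ref{lem:resolvent},
$$
a(FS_\Sigma+S_\Sigma F)a^*\geq-2r\,a(1+\D^2)^{-1/2}a^*,
$$
and the right side is compact.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We now translate it into the
notation of \cite[Theorem 17]{FR}. Let $(x_j)$ be an invariant orthonormal frame for
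$\SG$, and let ${}_C(w_1|w_2)\in C$ be the element which acts on $W$ by
$w\mapsto w_1(w_2|w)_\bC$.

\begin{cor}[Forsyth--Rennie]\label{cor:FR}
Suppose that the spectral subspace assumption holds and that $(\zeta,\eta)$ is
admissible. Suppose that for some $R\in\R$,
\begin{equation}\label{eq:FR}
2\re\sum_j\ip{\D\xi,\eta_A\big({}_C(\chi^{-1}\D_G(\chi x_j)\ot\bc\,|\,x_j\ot1)\big)
P_{\chi\zeta}\xi}\geq R\|\xi\|^2
\end{equation}
for all $\chi\in\Char(G)$ and $\xi\in\dom(\D)$. Then $(\A,\h,\D)$ represents the
product of the three modules. If $\eta$ graded commutes with $A$, then $\eta_A$ may
be replaced by $\eta$ in \eqref{eq:FR}.
\end{cor}
\begin{proof}
By \eqref{eq:DG}, $\chi^{-1}\D_G(\chi x_j)\ot\bc=\kappa_\chi(x_j\ot1)$. Since
$\sum_j{}_C(x_j\ot1|x_j\ot1)=1$, the left side of \eqref{eq:FR} equals
$2\re\ip{\D\xi,\eta_A(\kappa_\chi)P_{\chi\zeta}\xi}$. As $m_\chi\geq1$, condition
\eqref{eq:pos} holds with $\Sigma=\emptyset$ and $r=|R|/2$. The last sentence follows
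from Lemma \ref{lem:extension}.
\end{proof}

\begin{rem}
The class of an odd spectral triple is by definition that of an even triple for
$A\ot\Cl_1$. Since $A$ is allowed to be graded, the theorem applies to that even
triple, as in \cite[Section 4]{FR}.
\end{rem}

\begin{rem}
Condition \eqref{eq:pos} is strictly weaker than \eqref{eq:FR}. For the $2$-sphere
with its poles removed, let $k\in\Z$ label the lift of the circle action, and write
$\zeta=\ell$ and $\chi=n$ in $\Z$. The left side of \eqref{eq:pos} is computed in
\cite[Section 7]{FR} to be $n(n-k+\ell+1/2)$ times an unbounded non-negative
quadratic form. Consequently \eqref{eq:FR} holds only for $\ell=k$ and $\ell=k-1$.
The coefficient is negative for only finitely many $n$, however, so Theorem
\ref{thm:main} gives factorisation for every $\ell$.
\end{rem}

\section{Example: the Dirac operator on the 2-torus.}\label{sec:torus}

We show that $\eta_A$ cannot be replaced by $\eta$ in \eqref{eq:FR} under the
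hypotheses of \cite[Definition 13]{FR} alone. The reason is that $\kappa_1=0$. The
inequality written with $\eta$ therefore says nothing about $\eta$ on $\h_\zeta$,
which is the only part of $\eta$ that enters the right-hand module.

Let $G=\T^2$, so that $\bC=\C$ and $W=\C^2$, and take
$(\A,\h,\D)=(C^\infty(G),L^2(\SG),\D_G)$. Let $G$ act on $A=C(G)$ and on $\h$ by
$(g\cdot f)(h)=f(gh)$. Then $A_\chi=\C\chi$ and $\h_\chi=\chi W$, the spectral
subspace assumption holds, and $\D$ acts on $\h_\chi$ as $\rho(\kappa_\chi)$. Take
$\zeta=1$. The pair $(1,\rho)$ is admissible, $\rho$ commutes with $A$, and the left
side of \eqref{eq:FR} is $2\|\D P_\chi\xi\|^2\geq0$. Corollary \ref{cor:FR} gives
$$
[\D]=[(E,F_\emptyset)]\ot_C y,
$$
where $y$ is the class of $(W,0)$ with $C$ acting by $\rho$.

Now choose an odd self-adjoint unitary $u$ on $\h_1=W$, and define
$$
\eta(s)=u\rho(s)u\ \text{ on }\h_1,\qquad \eta(s)=\rho(s)\ \text{ on }\h_1^\perp.
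$$
This is a unital graded $*$-homomorphism commuting with $V$. Condition 1) of
Definition \ref{defn:admissible} holds since $A^G=\C$. Condition 2) holds for every
$a\in\oplus_\chi A_\chi\subset\A$, since $P_1$ has finite rank and $a$, $\eta(s)$ and
$\D$ all preserve the algebraic sum of the $\h_\chi$. So $(1,\eta)$ meets every
requirement of \cite[Definition 13]{FR}. Moreover,
$\eta(\kappa_\chi)P_\chi=\rho(\kappa_\chi)P_\chi$ for all $\chi$, so \eqref{eq:FR}
holds with $\eta$ in place of $\eta_A$, and with $R=0$.

The right-hand module for $\eta$ is $(W,0)$ with $C$ acting by $u\rho u$. Call its
class $y'$, and let $\gamma$ be the grading operator of $W$. The odd self-adjoint
unitary
$$
\begin{pmatrix}0&\gamma u\\u\gamma&0\end{pmatrix}
$$
on the finite dimensional space $W\oplus W$ graded commutes with
$\rho\oplus u\rho u$. Hence $y+y'$ is the class of a degenerate module, and $y'=-y$.
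The product of the three modules for $(1,\eta)$ is therefore $-[\D]$. This differs
from $[\D]$, because the Dirac operator on $\T^2$ twisted by a line bundle of degree
one has index $\pm1$.

\begin{thebibliography}{10}

\bibitem{BJ} S. Baaj and P. Julg, \emph{Th\'eorie bivariante de Kasparov et
op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris
\textbf{296} (1983), 875--878.

\bibitem{CM} B. \'Ca\'ci\'c and B. Mesland, \emph{Gauge theory on noncommutative
Riemannian principal bundles}, arXiv:1912.04179.

\bibitem{CNNR} A. L. Carey, S. Neshveyev, R. Nest and A. Rennie, \emph{Twisted cyclic
theory, equivariant $KK$-theory and KMS states}, J. reine angew. Math. \textbf{650}
(2011), 161--191.

\bibitem{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for
foliations}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1139--1183.

\bibitem{vdD} K. van den Dungen, \emph{Localisations of half-closed modules and the
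unbounded Kasparov product}, arXiv:2006.10616.

\bibitem{FR} I. Forsyth and A. Rennie, \emph{Factorisation of equivariant spectral
triples in unbounded $KK$-theory}, arXiv:1505.02863 (May 2015). A revised version
appeared in J. Aust. Math. Soc. \textbf{107} (2019), 145--180.

\bibitem{KS} J. Kaad and W. D. van Suijlekom, \emph{On a theorem of Kucerovsky for
half-closed chains}, arXiv:1709.08996.

\bibitem{Kas} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov
conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{Kuc} D. Kucerovsky, \emph{The $KK$-product of unbounded modules}, $K$-Theory
\textbf{11} (1997), 17--34.

\bibitem{LM} M. Lesch and B. Mesland, \emph{Sums of regular selfadjoint operators in
Hilbert-$C^*$-modules}, arXiv:1803.08295.

\end{thebibliography}
\end{document}
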